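\documentclass[prl,onecolumn,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ed}{\mathcal{E}_d}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cn}[1]{[\![#1]\!]}

\begin{document}

\title{Size-independent synchronization in nonlinear oscillators with conjugate coupling on complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a synchronous state of conjugately coupled oscillators tolerates a perturbation of fixed size on every node, however large the network is. For at most $d$ neighbors per node, the answer is given by the master stability function on an ellipse with semi-axes $1$ and $(d-2)/d$, even though undirected networks have real spectra. We prove that negativity on the ellipse gives nonlinear stability, with network-independent constants, for equilibria and for nondegenerate limit cycles. We also prove that one positive value makes large random regular networks leave synchrony under random perturbations of any fixed size. For equilibria coupled through a single channel, the criterion extends to unequal degrees without normalization. Lorenz and Stuart--Landau oscillators are treated analytically.
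\end{abstract}

\maketitle

Whether identical oscillators synchronize is usually decided mode by mode. The variational equation is diagonalized, and a largest Lyapunov exponent, the master stability function, is evaluated at the eigenvalues of the coupling matrix \cite{pec98,yang98}. For chaotic oscillators on a ring, this leads to an upper limit on the number of units \cite{hea95,yang98}. Oscillators may also interact through dissimilar (conjugate) variables, as in laser experiments \cite{kim05} and in schemes for amplitude death \cite{kar07}. Han, Zhang and Yang \cite{han14} extended the modal analysis to such coupling on rings and regular networks. They found numerically that the exponent can be negative for all possible transverse eigenvalues, so that stability does not depend on the number of oscillators. They left irregular networks open.

A negative exponent does not say how large a perturbation is tolerated, and the tolerance may vanish as the network grows. Later extensions of the modal analysis to heterogeneous networks \cite{zha18,bar26} are also linear. Size-independent bounds on every node are studied in control theory \cite{bes18,xie20}. The conditions there are sufficient ones, and they give decay to a prescribed trajectory, which the neutral phase of a limit cycle excludes. Nonlinear stability of extended oscillations is known for reaction--diffusion equations under localized perturbations \cite{gal11} and, on the line, under bounded ones \cite{rij22}. It is also known for phase oscillators on certain infinite graphs under summable perturbations \cite{bra18}. Two questions remain. When is the tolerance of a synchronous state independent of the network? What replaces the modal analysis when the degrees differ?

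Here we give a criterion that is sharp up to marginal cases. It answers the first question for equilibria and limit cycles at finite coupling strength, and the second for equilibria coupled through one channel. The criterion involves an ellipse that is classical as the $\ell^\infty$ spectrum of the regular tree \cite{fig83}; we have not found it used as a condition for synchronization. The proofs borrow the convex-hull idea of Lestas and Vinnicombe \cite{les06}, the Fourier approach to maximum-norm bounds of Thom\'ee \cite{tho65}, and the idea of a Carleson-type norm from Koch and Tataru \cite{koc01}.

We study the network
\begin{equation}\label{model}
\dot{\mathbf{x}}_i=\mathbf{f}(\mathbf{x}_i)+\sum_{j=1}^N w_{ij}(\D_2\mathbf{x}_j-\D_1\mathbf{x}_i),
\end{equation}
with $\mathbf{x}_i\in\mathbb{R}^n$, smooth $\mathbf{f}$, constant real matrices $\D_1,\D_2$, and weights $w_{ij}\ge0$. Let $\kappa_i=\sum_jw_{ij}$ be the strength of node $i$, and let $P_{ij}=w_{ij}/\kappa_i$. Fix an integer $d\ge2$, put $q=d-1$, and fix an interval $\I=[\kappa_-,\kappa_+]$ with $\kappa_->0$. The class $\mathcal{N}(d,\I)$ consists of the finite connected networks in which $\kappa_i\in\I$, $w_{ij}>0$ implies $w_{ji}>0$, and every nonzero $P_{ij}$ is at least $1/d$.

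This covers any connected graph with adjacency matrix $a_{ij}$ and degrees $k_i\le d$. One may use the plain coupling $w_{ij}=\epsilon a_{ij}$, or the normalized coupling \cite{mot05} $w_{ij}=\kappa a_{ij}/k_i$, for which $\I=\{\kappa\}$. If $\D_1=\D_2$, self-loops have no effect and can be added to equalize the strengths. Ordinary diffusive coupling on such graphs is therefore included, with $\I=\{\epsilon d\}$.

A synchronous state $\mathbf{x}_i=\mathbf{s}(t)$ must satisfy
\begin{equation}\label{sync}
\dot{\mathbf{s}}=\mathbf{f}(\mathbf{s})+\kappa(\D_2-\D_1)\mathbf{s}
\end{equation}
for each strength $\kappa$ that occurs \cite{han14,zha18}. We assume this for all $\kappa\in\I$. If $\I$ is not a single point, this requires $(\D_2-\D_1)\mathbf{s}=0$. We take $\mathbf{s}$ to be an equilibrium or a periodic orbit, and denote by $\Lambda(\kappa,\mu)$, $\mu\in\mathbb{C}$, the largest Lyapunov exponent of
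\begin{equation}\label{msf}
\dot{\boldsymbol{\eta}}=[D\mathbf{f}(\mathbf{s})-\kappa\D_1+\kappa\mu\D_2]\boldsymbol{\eta}.
\end{equation}
On a $d$-regular graph this is the mode equation of Ref.~\cite{han14}, with $\kappa=d\epsilon$ and adjacency eigenvalue $d\mu$. The size-independence condition of that work is $\Lambda<0$ for real $\mu\in[-1,1)$.

Write $|\cdot|$ for the Euclidean norm at one node and $\|\mathbf{x}\|=\max_i|\mathbf{x}_i|$. We call $\mathbf{s}$ \emph{uniformly stable} if there are $\delta_0,C>0$ with the following property. On every network in $\mathcal{N}(d,\I)$, a solution with $\delta=\|\mathbf{x}(0)-\mathbf{s}(0)\|\le\delta_0$ obeys $\|\mathbf{x}(t)-\mathbf{s}(t)\|\le C\delta$ for all $t\ge0$, and $\|\mathbf{x}(t)-\mathbf{s}(t+t_0)\|\to0$ for some $t_0$. The relevant set of $\mu$ is the filled ellipse
\begin{equation}\label{ellipse}
\Ed=\Big\{\frac{q\zeta+\bar\zeta}{d}:|\zeta|\le1\Big\},\qquad
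\text{with boundary }\ \mu(\theta)=\cos\theta+\ii b\sin\theta,\quad b=\frac{d-2}{d}.
\end{equation}
We say that the coupling has a \emph{single channel} if $\D_1=\mathbf{g}\mathbf{c}_1^T$ and $\D_2=\mathbf{g}\mathbf{c}_2^T$. This is the case when a variable of the neighbor and a variable of the node itself enter the same equation.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\mathbf{s}$ be an equilibrium, and let $\I$ be a point or the coupling have a single channel. If $\Lambda<0$ on $\I\times\Ed$, then $\mathbf{s}$ is uniformly stable, with an exponential rate independent of the network. For a single channel and symmetric weights, $\Lambda<0$ on $\I\times[-1,1]$ already gives linear stability on every network with strengths in $\I$, whatever its degrees.}

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\I=\{\kappa\}$, and let $\mathbf{s}$ be a nonconstant periodic orbit. Suppose that at $\mu=1$ the Floquet multiplier $1$ is simple and the others lie inside the unit circle. Suppose also that $\Lambda(\kappa,\mu)<0$ on $\Ed\setminus\{1\}$, and that $\Lambda(\kappa,\mu(\theta))\le-c\theta^2$ for some $c>0$ and all small $\theta$. Then $\mathbf{s}$ is uniformly stable.}

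\medskip\noindent\textbf{Theorem 3.} \emph{Let $\mathbf{s}$ be an equilibrium or a periodic orbit. Suppose that, for some $\kappa\in\I$, $\Lambda(\kappa,1)\le0$ and $\Lambda(\kappa,\mu)>0$ at a point of $\Ed$. Then there is $\Delta>0$ such that for every $\delta>0$ there is $R$ with the following property. On any $d$-regular graph with $w_{ij}=\kappa a_{ij}/d$ that contains a cycle-free ball of radius $R$, some solution with $\|\mathbf{x}(0)-\mathbf{s}(0)\|\le\delta$ reaches $\min_{t'}\|\mathbf{x}(t)-\mathbf{s}(t')\|\ge\Delta$. On a random $d$-regular graph, $d\ge3$, this happens with probability tending to $1$ as $N\to\infty$ if the $\mathbf{x}_i(0)$ are independent and uniform in the ball of radius $\delta$ about $\mathbf{s}(0)$.}

\medskip
If $\Lambda(\kappa,1)>0$, the state is already unstable within the synchronization manifold. For rings, $\mathcal{E}_2=[-1,1]$, and the theorems turn the condition of Ref.~\cite{han14} into a nonlinear statement. For $d\ge3$ that condition is not enough. On a tree, each node has one neighbor nearer to a given center and $q$ neighbors farther away. Perturbations that are constant on spheres thus see a directed chain with weights $1/d$ and $q/d$, whose symbol is $\mu(\theta)$.

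To prove the theorems, we first find this directed chain inside every network of the class. Below, $C$ and $c$ denote positive constants that do not depend on the network. Start a walk at $X_0=i$, choose $X_1=l$ with probability $P_{il}$, and for $k\ge1$ choose $X_{k+1}=l$ with probability
\[
(dP_{X_kl}-\delta_{X_{k-1}l})/q .
\]
These numbers sum to $1$, and they are nonnegative because $P_{X_kX_{k-1}}\ge1/d$. On a $d$-regular graph this is the nonbacktracking walk. For any function $u$ on the nodes and $k\ge1$,
\begin{equation}\label{walk}
(Pu)(X_k)=\frac1d\,u(X_{k-1})+\frac qd\,\mathbb{E}[u(X_{k+1})\mid X_0,\dots,X_k].
\end{equation}
Hence $\mathbb{E}u(X_k)=[F_k(P)u]_i$, where the polynomials $F_k$ are defined by
\begin{equation}\label{rec}
F_0=1,\qquad F_1=\mu,\qquad d\mu F_k=F_{k-1}+qF_{k+1}.
\end{equation}
In particular, every $F_k(P)$ is a stochastic matrix.

For an entire matrix function $H(\mu)=\sum_kH_k\mu^k$, put $H(P)=\sum_kP^k\otimes H_k$. Let $\hat H_k$ be the Fourier coefficients of $H(\mu(\theta))$, and let $\|H\|_A=\sum_k|\hat H_k|$. The letter $K$ will denote a stochastic matrix that commutes with $P$, not always the same one. Inequalities between functions on the nodes hold node by node.

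\medskip\noindent\textbf{Lemma 1.} \emph{For each $H$ there is $K$ such that $|H(P)u|\le3\|H\|_A\,K|u|$ for all $u$.}

\smallskip\noindent\emph{Proof.} Put $\mu=(q\zeta+\zeta^{-1})/d$, which equals $\mu(\theta)$ at $\zeta=e^{\ii\theta}$. It is invariant under $\zeta\to1/(q\zeta)$, so $\hat H_{-k}=q^{-k}\hat H_k$. Thus $H=\hat H_0+\sum_{k\ge1}\hat H_k\Phi_k$, locally uniformly in $\mu$, where $\Phi_k=\zeta^k+(q\zeta)^{-k}$ is a polynomial in $\mu$. With $\Theta=1-d\mu t/q+t^2/q$, summing geometric series and using Eq.~(\ref{rec}) gives
\[
1+\sum_{k\ge1}\Phi_kt^k=\frac{1-t^2/q}{\Theta},\qquad
1+\frac dq\sum_{k\ge1}F_kt^k=\frac{1-t^2/q^2}{\Theta}.
\]
The absolute values of the Taylor coefficients of $(1-t^2/q)/(1-t^2/q^2)$ sum to at most $1+1/d$. So $\Phi_k$ is a combination of the $F_j$ with total absolute weight at most $(d+1)/q\le3$. Since each $F_j(P)$ is stochastic, the claim follows. $\square$

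\medskip
To estimate $\|H\|_A$, split the sum at $|k-k'|=J$ and apply the Cauchy--Schwarz and Parseval relations. For all integers $k'$ and $J\ge1$, this gives
\begin{equation}\label{carlson}
\|H\|_A\le CJ^{1/2}\|H\|_{L^2(d\theta)}+CJ^{-1/2}\|\partial_\theta(e^{-\ii k'\theta}H)\|_{L^2(d\theta)}.
\end{equation}

Suppose that all strengths equal $\kappa$. Let $M(\mu)$ be the propagator of Eq.~(\ref{msf}) over a period $T$, where any $T>0$ will do for an equilibrium. It is entire in $\mu$, and the propagator of the linearized network is $M(P)$. Let $\Lambda_*=\max_\theta\Lambda(\kappa,\mu(\theta))$. By compactness, for every $\gamma>0$, both $M^m$ and $\partial_\theta M^m$ are $O(e^{(\Lambda_*+\gamma)mT})$ uniformly in $\theta$. The maximum principle applied to $M^m$ shows that $\Lambda\le\Lambda_*$ throughout $\Ed$. By Lemma 1 and Eq.~(\ref{carlson}), the linearized propagator satisfies
\begin{equation}\label{prop}
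\|U(t,t')\|\le C_\gamma e^{(\Lambda_*+\gamma)(t-t')},\qquad t\ge t'.
\end{equation}
The same derivation applies to bounded functions on the infinite $d$-regular tree.

When the strengths differ, the linearization is no longer a function of $P$ alone. We then use the walk in a second way.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $|\beta|\le\beta_0$, and let $a_1,\dots,a_N$ lie in a convex subset of $\mathbb{C}$ at distance at least $\varepsilon_0>0$ from $\beta\Ed$. Then $\|u\|\le C\|(\operatorname{diag}(a_i)-\beta P)u\|$ for all $u\in\mathbb{C}^N$, where $C$ depends only on $\varepsilon_0$ and $\beta_0$.}

\smallskip\noindent\emph{Proof.} Let $u\ne0$, start the walk at a node where $|u|$ is largest, and write $u_k=u(X_k)$. Choose $\rho\in(0,1)$ with $\beta_0(\rho^{-1}-1)\le\varepsilon_0/2$. Put $\omega_0=q/d$ and $\omega_k=\rho^k$ for $k\ge1$, and define
\[
S=\sum_{k\ge0}\omega_k\mathbb{E}|u_k|^2,\qquad Z=\sum_{k\ge0}\rho^k\,\mathbb{E}[\bar u_ku_{k+1}].
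\]
Since $\omega_0\ge1/2$, the inequality $2|u_ku_{k+1}|\le|u_k|^2+|u_{k+1}|^2$ gives $|Z|\le S/\rho$. By Eq.~(\ref{walk}),
\[
\sum_{k\ge0}\omega_k\mathbb{E}[\bar u_k(Pu)(X_k)]=(qZ+\rho\bar Z)/d .
\]
Taking $\zeta=\rho Z/S$ in Eq.~(\ref{ellipse}) shows that this sum, divided by $S$, lies within $\rho^{-1}-1$ of $\Ed$. The corresponding sum for $\operatorname{diag}(a_i)$, divided by $S$, is a convex combination of the $a_i$. With $r=(\operatorname{diag}(a_i)-\beta P)u$, we obtain
\[
\frac{\varepsilon_0}{2}S\le\Big|\sum_{k\ge0}\omega_k\mathbb{E}[\bar u_k\,r(X_k)]\Big|\le\Big(\frac{S}{1-\rho}\Big)^{1/2}\|r\| .
\]
Finally, $\|u\|^2\le2S$. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} Let $\mathcal{L}$ be the linearization of Eq.~(\ref{model}). The nonlinear remainder is at most $C\|\mathbf{x}-\mathbf{s}\|^2$. By Duhamel's formula, the first assertion therefore follows from a bound $\|e^{t\mathcal{L}}\|\le Ce^{-\gamma t}$ with network-independent $C,\gamma>0$. When $\I$ is a point, this is Eq.~(\ref{prop}).

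For a single channel, put $\mathcal{J}=D\mathbf{f}(\mathbf{s})$, $\chi_0=\det(\lambda-\mathcal{J})$, and $\chi_a=\mathbf{c}_a^T\operatorname{adj}(\lambda-\mathcal{J})\mathbf{g}$ for $a=1,2$. The characteristic polynomial of Eq.~(\ref{msf}) is $\chi_0+\kappa(\chi_1-\mu\chi_2)$. With $\mathcal{K}=\operatorname{diag}(\kappa_i)$, the determinant formula for a low-rank update gives
\begin{equation}\label{det}
\det(\lambda-\mathcal{L})=\det(\chi_0+\chi_1\mathcal{K}-\chi_2\mathcal{K}P).
\end{equation}
Choose $\gamma>0$ such that $\Lambda<-\gamma$ on $\I\times\Ed$ and $\chi_0$ has no zero on the line $\operatorname{Re}\lambda=-\gamma$. Choose $R_0>\gamma$ larger than $2\|\mathcal{L}\|$ for the whole class. For $\operatorname{Re}\lambda\ge-\gamma$ and $|\lambda|\le R_0$, the segment $\{\chi_0/\kappa+\chi_1:\kappa\in\I\}$ avoids $\chi_2\Ed$. By compactness, their distance is bounded below. Lemma 2 applies with $a_i=\chi_0/\kappa_i+\chi_1$ and $\beta=\chi_2$, so by Eq.~(\ref{det}) $\mathcal{L}$ has no eigenvalue in this region.

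Now let $(\lambda-\mathcal{L})\boldsymbol\xi=\mathbf{r}$ with $\operatorname{Re}\lambda=-\gamma$ and $|\lambda|\le R_0$. Put $u_i=\kappa_i[\mathbf{c}_2^T(P\boldsymbol\xi)_i-\mathbf{c}_1^T\boldsymbol\xi_i]$. Then
\[
\chi_0\boldsymbol\xi_i=\operatorname{adj}(\lambda-\mathcal{J})(\mathbf{g}u_i+\mathbf{r}_i),
\qquad\text{and hence}\qquad a_iu_i-\chi_2(Pu)_i=O(\|\mathbf{r}\|).
\]
Lemma 2 gives $\|u\|\le C\|\mathbf{r}\|$, and so $\|\boldsymbol\xi\|\le C\|\mathbf{r}\|$. On $|\lambda|=R_0$ the resolvent is bounded by its Neumann series. Cauchy's formula along the boundary of $\{\operatorname{Re}\lambda\le-\gamma,\ |\lambda|\le R_0\}$ yields the required bound on $e^{t\mathcal{L}}$.

For the second assertion, let $\lambda$ be an eigenvalue of $\mathcal{L}$, and let $u$ be a null vector of the matrix on the right of Eq.~(\ref{det}). Multiplying by $u^*$ gives $\chi_0+\kappa(\chi_1-\mu\chi_2)=0$, where $\kappa=u^*\mathcal{K}u/u^*u\in\I$ and $\mu=u^*\mathcal{K}Pu/u^*\mathcal{K}u$. For symmetric weights $\mu\in[-1,1]$, so $\operatorname{Re}\lambda<0$. $\square$

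\medskip
We turn to limit cycles, and assume the hypotheses of Theorem 2. No uniform decay rate exists here, because phase differences can relax arbitrarily slowly. Instead we compare $M(P)$ with a stochastic matrix, for which the squared gradients can be summed over all times. Let $\mathbf{e}=\dot{\mathbf{s}}(0)$, so that $M(1)\mathbf{e}=\mathbf{e}$. Let $\boldsymbol\ell^TM(1)=\boldsymbol\ell^T$ with $\boldsymbol\ell^T\mathbf{e}=1$.

\medskip\noindent\textbf{Lemma 3.} \emph{After $T$ is replaced by a suitable multiple, there is a scalar entire function $Q$, independent of the network, such that $Q(P)$ is stochastic, $Q(P)\ge c(1+P)$ entrywise, and}
\begin{equation}\label{summ}
\|M^m(M-Q)\|_A\le C(1+m)^{-3/2}.
\end{equation}

\noindent\emph{Proof.} Let $\nu(\mu)$ be the analytic branch of the multiplier with $\nu(1)=1$. With $\mu=(qe^y+e^{-y})/d$, so that $y=\ii\theta$ on the boundary, write
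\[
\ln\nu=\alpha_1y+\tfrac12\alpha_2y^2+O(y^3).
\]
The coefficients are real, and the quadratic hypothesis gives $\alpha_2>0$. We first construct $Q$ with $Q-\nu=O(y^3)$. For $d=2$ we have $\mu=\cosh y$, and $Q=e^{\alpha_2(\mu-1)}$ will do.

For $d\ge3$, small negative $y$ gives $\mu\in(-1,1)$, hence $\nu<1$. This forces $\alpha_1>0$. Solving Eq.~(\ref{rec}) gives
\[
F_k=a(y)e^{ky}+[1-a(y)]q^{-k}e^{-ky},
\]
with $a$ analytic near $0$ and $a(0)=1$. Let $p$ be a large integer, $k_0=\lfloor p\alpha_1\rfloor$ and $k_1=\lfloor p^{3/4}\rfloor$. Assign to a function $G(y)$ the point of the plane formed by the first two derivatives of $e^{-k_0y}G(y)$ at $y=0$. Then
\[
\nu^p\mapsto(O(1),\,p\alpha_2+O(1)),\qquad F_{k_0}\mapsto(O(1),O(1)),\qquad
F_{k_0\pm k_1}\mapsto(\pm k_1+O(1),\,k_1^2+O(k_1)).
\]
The barycentric coordinates $t_\pm$ of the first point in the triangle of the other three satisfy $t_+-t_-=O(p^{-3/4})$ and $t_++t_-\sim\alpha_2p^{-1/2}$. For large $p$ the point is thus interior to the triangle. It can therefore still be represented as a convex combination when $F_0$ and $F_1$ are given small positive weights. Let $Q$ be this combination of five of the $F_k$. All these functions equal $1$ at $y=0$, so $Q-\nu^p=O(y^3)$. We replace $T$ by $pT$, and rename $M^p$, $\nu^p$ and $p\alpha_{1,2}$ accordingly.

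Away from $\theta=0$, the function $H=M^m(M-Q)$ and its $\theta$ derivative are exponentially small in $m$. Near $\theta=0$, it equals $\nu^m(\nu-Q)\Pi$ up to a term of the same kind, where $\Pi$ is the smooth spectral projector for $\nu$. There $|\nu|\le e^{-c\theta^2}$ and $\partial_\theta\ln\nu=\ii\alpha_1+O(\theta)$. With $k'=\lfloor m\alpha_1\rfloor$, up to exponentially small terms,
\[
|H|\le C|\theta|^3e^{-cm\theta^2},\qquad|\partial_\theta(e^{-\ii k'\theta}H)|\le C(\theta^2+m\theta^4)e^{-cm\theta^2}.
\]
The $L^2$ norms are $O(m^{-7/4})$ and $O(m^{-5/4})$. Equation (\ref{carlson}) with $J=\lceil m^{1/2}\rceil$ gives Eq.~(\ref{summ}). $\square$

\medskip
From now on we write $Q$ for $Q(P)$. For a sequence $r^0,r^1,\dots$ of functions on the nodes, taken to vanish at negative times, define
\[
\cn{r}_L=\max_{0\le m\le L}\Big\|\sum_{j=0}^mQ^{m-j}|r^j|\Big\| .
\]
This quantity is monotone and subadditive, and it bounds $\|r^m\|$ for $m\le L$. It does not increase when the sequence is delayed or multiplied by a fixed $K$, because $K$ commutes with $Q$. For a function $z$ with values in $\mathbb{R}^n$, put
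\[
\Gamma(z)_i=\sum_jP_{ij}|z_j-z_i|^2,\qquad v_i=(1-\mathbf{e}\boldsymbol\ell^T)z_i,\qquad\Omega(z)=\Gamma(z)+|v|^2 .
\]

\noindent\textbf{Lemma 4.} \emph{If $z^m=M(P)z^{m-1}+r^m$ and $z^{-1}=0$, then}
\[
\max_{m\le L}\|z^m\|^2+\cn{\Omega(z)}_L\le C\cn{r}_L^2 .
\]

\noindent\emph{Proof.} We have $z^m=Qz^{m-1}+h^m$, where
\[
h^m=r^m+\sum_{j\ge0}[M^j(M-Q)](P)\,r^{m-1-j}.
\]
Lemmas 1 and 3 give $B:=\cn{h}_L\le C\cn{r}_L$. It follows that $\|z^m\|\le B$ for $m\le L$.

For the next estimate only, redefine $h^{L+1}=0$ and $z^{L+1}=Qz^L$. The variance $V(z)=Q|z|^2-|Qz|^2$ satisfies
\[
V(z)_i=\tfrac12\sum_{j,l}Q_{ij}Q_{il}|z_j-z_l|^2\ge Q_{ii}\sum_lQ_{il}|z_l-z_i|^2\ge c\,\Gamma(z)_i .
\]
Since $|z^{j+1}|^2-|Qz^j|^2=h^{j+1}\cdot(z^{j+1}+Qz^j)$, we also have, for $j\le L$,
\[
V(z^j)\le Q|z^j|^2-|z^{j+1}|^2+2B|h^{j+1}| .
\]
Apply $Q^{m-j}$ and sum over $0\le j\le m\le L$. The first two terms telescope, and the total is at most $3B^2$. Thus $\cn{\Gamma(z)}_L\le CB^2$.

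Finally, write $M(\mu)=M(1)+(\mu-1)M_1(\mu)$ with $M_1$ entire. Then
\[
v^m=M(1)v^{m-1}+(1-\mathbf{e}\boldsymbol\ell^T)[M_1(P)(P-1)z^{m-1}+r^m].
\]
The powers of $M(1)$ decay exponentially on $\ker\boldsymbol\ell^T$, and $|(P-1)z|^2\le\Gamma(z)$. By Lemma 1 and Jensen's inequality, for some $\rho<1$,
\[
|v^m|^2\le C\sum_{j\ge0}\rho^j\big[K\Gamma(z^{m-1-j})+|r^{m-j}|^2\big].
\]
Since $\cn{|r|^2}_L\le\cn{r}_L^2$, this bounds $\cn{|v|^2}_L$ as claimed. $\square$

\medskip\noindent\emph{Proof of Theorem 2.} We need coordinates in which the nonlinear terms are bounded by $\Omega$. Suppose that $\|\mathbf{x}(mT)-\mathbf{s}(0)\|$ is below a small network-independent constant. Then oscillator $i$ crosses the hyperplane $\boldsymbol\ell^T(\mathbf{x}_i-\mathbf{s}(0))=0$ exactly once in a fixed short window $|t-mT|\le t_w$. Call the crossing time $mT+\tau_i^m$, extending the solution slightly backward if $m=0$. Define
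\[
z_i^m=\mathbf{x}_i(mT+\tau_i^m)-\mathbf{s}(0)-\tau_i^m\mathbf{e}.
\]
Then $\boldsymbol\ell^Tz_i^m=-\tau_i^m$ and $\|z^m\|\le C\|\mathbf{x}(mT)-\mathbf{s}(0)\|$. We claim that
\begin{equation}\label{nl}
\max_{mT\le t\le(m+1)T}\|\mathbf{x}(t)-\mathbf{s}(t)\|\le C\|z^m\|,\qquad
|z^{m+1}-M(P)z^m|\le CK\Omega(z^m),
\end{equation}
with $K$ independent of $m$.

Take $m=0$ and put $\boldsymbol\xi=\mathbf{x}-\mathbf{s}$. We have $|\dot{\boldsymbol\xi}|\le C(1+P)|\boldsymbol\xi|$ and $\boldsymbol\xi_j(\tau_j^0)=z_j^0+O(|\tau_j^0|^2)$. Let $a_j$ be the maximum of $|\boldsymbol\xi_j|$ on the window. For small $t_w$, integration from $\tau_j^0$ gives $a\le C|z^0|+(1+P)a/4$, and hence $a\le C(3-P)^{-1}|z^0|$. By Gronwall's inequality, the maximum over $[-t_w,T+t_w]$, again called $a$, satisfies $a\le CK|z^0|$. This proves the first part of Eq.~(\ref{nl}).

The crossing condition gives $|\tau^0|+|\tau^1|\le Ca$. Taylor's and Duhamel's formulas then give
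\[
|\boldsymbol\xi(0)-z^0|+|\boldsymbol\xi(T)-z^1|\le Ca\,(a+Pa),\qquad|\boldsymbol\xi(T)-M(P)\boldsymbol\xi(0)|\le CK(a^2).
\]
By Jensen's inequality,
\begin{equation}\label{crude}
|z^1-M(P)z^0|\le CK|z^0|^2 .
\end{equation}
Here $K$ is built from $P$, $(3-P)^{-1}$ and $e^{CP}$. So $K=\sum_kp_kP^k$ with exponentially decaying weights $p_k$ that depend on neither the network nor the solution.

Now fix a node $i$ and apply Eq.~(\ref{crude}) to the shifted solution $\mathbf{x}(t+\tau_i^0)$. The shift adds $\tau_i^0\mathbf{e}$ to both $z^0$ and $z^1$ at every node. As $M(P)$ fixes this constant function, the left side is unchanged. At node $i$ it is therefore at most
\[
C\sum_jK_{ij}\big(|\tau_j^0-\tau_i^0|^2+|v_j^0|^2\big).
\]
The Cauchy--Schwarz inequality along paths of length $k$ gives
\[
\sum_j(P^k)_{ij}|\tau_j^0-\tau_i^0|^2\le k\sum_{l<k}[P^l\Gamma(\tau^0)]_i .
\]
Since $\Gamma(\tau^0)\le C\Gamma(z^0)$ and $\sum_kk^2p_k<\infty$, Eq.~(\ref{nl}) follows.

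Put $r^0=z^0$ and $r^{m+1}=z^{m+1}-M(P)z^m$. Lemma 4 and Eq.~(\ref{nl}) give
\[
\cn{r}_0\le C_1\delta,\qquad\cn{r}_{L+1}\le C_1\delta+C_2\cn{r}_L^2 .
\]
For $\delta$ below a network-independent constant, induction gives $\cn{r}_L\le2C_1\delta$. At each step, Lemma 4 and Eq.~(\ref{nl}) also give $\|\mathbf{x}(t)-\mathbf{s}(t)\|\le C\delta$ up to time $(L+1)T$. This keeps the coordinates defined, so the bounds hold for all times.

It remains to prove convergence. Let $\pi$ be the stationary distribution of $P$, which is positive by connectedness and satisfies $\pi Q=\pi$. Averaging our bounds with $\pi$ shows that $\sum_m\pi\Omega(z^m)$ and $\sum_m\pi|r^m|$ are finite. The first fact gives $v^m\to0$ and $\tau_i^m-\tau_j^m\to0$. The second shows that $\pi\tau^m$ converges, because $\pi\tau^m-\pi\tau^{m-1}=-\boldsymbol\ell^T\pi r^m$. If the limit is $-t_0$, then $\|\mathbf{x}(t)-\mathbf{s}(t+t_0)\|\to0$. $\square$

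\medskip\noindent\emph{Proof of Theorem 3.} By the maximum principle noted above, $\Lambda_*>0$. It is attained at some $\theta$ with $e^{\ii\theta}\ne1$. Modify $\mathbf{f}$ outside a neighborhood of the orbit so that its first two derivatives are bounded. For small $\Delta$, this does not affect a solution until it reaches distance $\Delta$ from the synchronous orbit.

On the infinite $d$-regular tree, assign integer heights so that a node at height $h$ has one neighbor at height $h-1$ and $q$ at height $h+1$. Then $u=e^{\ii\theta h}$ satisfies $Pu=\mu(\theta)u$. Let $\boldsymbol\eta(t)$ be a Floquet solution of Eq.~(\ref{msf}) with $|\boldsymbol\eta(t)|$ comparable to $e^{\Lambda_*t}$. The real and imaginary parts of $\delta_1u\otimes\boldsymbol\eta(t)$ solve the linearized equation. At any given time, one of them has a mismatch of at least $c\delta_1e^{\Lambda_*t}$ across a fixed edge $(o,o')$.

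Start the nonlinear system from the corresponding initial perturbation. Duhamel's formula and Eq.~(\ref{prop}) with $\gamma=\Lambda_*/2$ bound the nonlinear correction by $C\delta_1^2e^{2\Lambda_*t}$ as long as $\delta_1e^{\Lambda_*t}$ is small. Let $t_*$ be the time at which $\delta_1e^{\Lambda_*t}$ reaches a sufficiently small fixed value. The mismatch is then at least $4\Delta$, where $\Delta>0$ does not depend on $\delta_1$. Choose $\delta_1$ so that the initial perturbation has norm at most $\delta/2$.

Identify a cycle-free ball of radius $R$ in the finite graph with the ball about $o$. Take initial data within $\delta_2\le\delta/2$ of the tree data on this ball, and within $\delta$ of $\mathbf{s}(0)$ elsewhere. Let $E_k(t)$ be the largest difference between the two solutions within distance $k$ of $o$. Then $E_k(t)\le\delta_2+C\int_0^tE_{k+1}$ for $k<R$, while $E_R$ is bounded on $[0,t_*]$ by some $C'$ independent of $R$. Iteration gives
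\begin{equation}\label{local}
E_1(t_*)\le\delta_2e^{Ct_*}+C'(Ct_*)^{R-1}/(R-1)! .
\end{equation}
For small $\delta_2$ and large $R$ this is below $\Delta$. The mismatch on the finite graph is then at least $2\Delta$, which proves the first claim.

In a random $d$-regular graph, the number of cycles of any fixed length is bounded in probability \cite{bol01}. So the number of disjoint cycle-free balls of radius $R$ tends to infinity in probability. Each ball independently carries the required initial data with a fixed positive probability, which proves the second claim. $\square$

\medskip
The estimate behind Eq.~(\ref{local}) also explains why chaotic states are absent from the theorems. Suppose that two bounded solutions of Eq.~(\ref{sync}) start within $\delta$ and later separate by a fixed amount. Every large enough network of the class contains two large disjoint balls. Giving them these two initial values makes their centers separate too. Sensitive dependence thus excludes a size-independent tolerance, in agreement with the known size instability \cite{hea95,yang98}.

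Two examples show that the ellipse and the real segment give different answers. The first is the Lorenz network
\[
\dot x_i=10(y_i-x_i)+\sum_jw_{ij}(y_j-x_i),\qquad\dot y_i=28x_i-y_i-x_iz_i,\qquad\dot z_i=x_iy_i-z_i .
\]
It has the parameters of Ref.~\cite{han14} and the second coupling scheme given there, with $\D_1$ and $\D_2$ interchanged. The coupling has a single channel. The equilibria $x=y=\pm\sqrt{27}$, $z=27$ are unstable in isolation, and they are synchronous states on every network. The characteristic equation is
\begin{equation}\label{lorenz}
(\lambda+10+\kappa)(\lambda^2+2\lambda+28)=(10+\kappa\mu)(\lambda-26).
\end{equation}
For $\mu\in[-1,1]$, put $a=10+\kappa$. The Routh--Hurwitz conditions reduce to $2a^2+4a+56>(10+\kappa\mu)(a+28)$. This is most restrictive at $\mu=1$, where it reads $\kappa>\kappa_c=2+2\sqrt{22}\approx11.38$. By Theorem 1, amplitude death is linearly stable on every undirected network whose strengths exceed $\kappa_c$. It is uniformly stable for $d=2$ if $\kappa_->\kappa_c$.

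For larger $d$, Eq.~(\ref{lorenz}) has a root $\lambda=\ii\omega$ exactly when, with $u=\omega^2$,
\begin{equation}\label{curve}
\mu=\frac{\kappa(28u-728)-(u^2-350u+14040)+\ii\omega[\kappa(u-80)+38u-1528]}{\kappa(676+u)} .
\end{equation}
Along this curve,
\[
\kappa^2(676+u)^2[(\operatorname{Re}\mu)^2+9(\operatorname{Im}\mu)^2-1]=\kappa^2Y_2+2\kappa Y_1+Y_0,
\]
where $Y_0\ge0$ is a sum of squares and
\[
Y_2=9(u^3-73u^2+1720u+8112),\qquad Y_1=314u^3-30584u^2+452240u+10221120 .
\]
For $u\ge0$ we have $Y_2>0$, because $u^2-73u+1720>0$. Moreover,
\[
15Y_2+Y_1=(u-50)^2(449u+4461)+8040u+163740>0 .
\]
So for $\kappa\ge30$ the curve avoids $\mathcal{E}_3$, and by continuity $\Lambda<0$ on $\mathcal{E}_3$. Amplitude death is thus uniformly stable for $d=3$ if $\kappa_-\ge30$. This includes all connected graphs of maximum degree three with plain coupling $\epsilon\ge30$.

For $d\ge4$ the conclusion is reversed. At $u=45$, Eq.~(\ref{curve}) gives $\mu=[532-315/\kappa+\ii\sqrt{45}(182/\kappa-35)]/721$. For every $\kappa>\kappa_c$,
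\[
(\operatorname{Re}\mu)^2+4(\operatorname{Im}\mu)^2<\frac{532^2+180\cdot35^2}{721^2}=\frac{503524}{519841}<1 .
\]
This point is interior to $\mathcal{E}_4\subset\Ed$. Moving $\lambda$ slightly to the right in Eq.~(\ref{lorenz}) gives a nearby $\mu$ with $\Lambda>0$, and Theorem 3 applies. On random regular networks of degree four or more, every mode is damped once $\kappa>\kappa_c$, yet no coupling strength gives a tolerance independent of $N$.

The second example is a limit cycle. Take Stuart--Landau oscillators with $\mathbf{f}(A)=(1+\kappa+\ii\omega_0)A-(1+\ii\sigma)|A|^2A$, where $A\in\mathbb{C}$ and $\sigma>0$. Let $\I=\{\kappa\}$, $\D_1=1$ and $\D_2=\ii$, so that the real part of each amplitude is driven by the imaginary parts of its neighbors, and conversely. The synchronous orbit is $A=e^{\ii(\omega_0+\kappa-\sigma)t}$, and we assume its frequency is nonzero. In the rotating frame, the Floquet exponents satisfy
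\[
\lambda^2+2\lambda+\psi(\psi-2\sigma)=0,\qquad\psi=\kappa(\mu-1).
\]
Both roots of $\lambda^2+2\lambda+W=0$ have negative real part exactly when $4\operatorname{Re}W>(\operatorname{Im}W)^2$. With $\psi=-u+\ii v$, this condition is
\[
u(u+2\sigma)>v^2[1+(u+\sigma)^2].
\]
It holds for all real $\mu<1$, so the orbit passes the modal test on every undirected network.

On $\Ed$ we have $0\le u\le2\kappa$ and $v^2\le b^2u(2\kappa-u)$. For $\kappa\le1/2$, the function $(2\kappa-u)[1+(u+\sigma)^2]/(u+2\sigma)$ is decreasing, since its logarithmic derivative is below $1-1/(2\kappa)$. The condition therefore holds on $\Ed\setminus\{1\}$ if
\begin{equation}\label{sl}
\kappa\Big(\frac{d-2}{d}\Big)^2<\frac{\sigma}{1+\sigma^2}.
\end{equation}
Expanding the root near zero gives $\Lambda(\kappa,\mu(\theta))=-\tfrac12\kappa[\sigma-\kappa b^2(1+\sigma^2)]\theta^2+O(\theta^4)$. For $\kappa\le1/2$, Theorem 2 thus gives uniform stability under Eq.~(\ref{sl}), and Theorem 3 excludes it when the inequality is strictly reversed. For instance, $\kappa=1/2$ and $\sigma=1/10$ give uniform stability for $d\le3$ but not for $d\ge4$.

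To conclude, the sign of the master stability function on the ellipse $\Ed$ decides whether a synchronous equilibrium or limit cycle has a tolerance independent of the network. The real-axis test of Ref.~\cite{han14} is the case $d=2$, and for larger degree it can predict size independence where the tolerance tends to zero. For equilibria with single-channel coupling, networks with unequal strengths are governed by the same function on $\I\times\Ed$, so the worst members of the class are regular. Several points are not settled here. The theorems leave out the marginal cases, and they do not cover unequal strengths for periodic states or for coupling through several channels. Theorem 3 proves an excursion of fixed size, and whether the network later returns to synchrony depends on the global dynamics.

\end{document}
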